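\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,hmargin=1.3in,vmargin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\RR{\mathbb R}
\newcommand\CC{\mathbb C}
\newcommand\ZZ{\mathbb Z}
\newcommand\DD{\mathbb D}
\newcommand\kk{\mathfrak k}
\newcommand\HH{\mathcal H}
\newcommand\cA{\mathcal A}
\newcommand\ii{\sqrt{-1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

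\title[Dirac families and K-theory of a Banach Lie groupoid]{Dirac families and the twisted K-theory of a Banach Lie groupoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hekmati and Mickelsson attached a family of cubic Dirac operators $\DD_A$ to certain highest weight representations of a Banach Lie group $G$ of unitary operators, and proved that its kernels are finitely reducible. We classify the irreducible positive energy representations at every level $k\geq0$ and construct the family for all of them. We show that the bottom of the spectrum of $|\DD_A|$ is $k+1$ times the distance from $A$ to a single gauge orbit, and that on this orbit the kernel is irreducible. We then prove that all these families are null-homotopic in the generalized twisted K-theory that was proposed for them. When the K-group is defined instead as a direct limit along Thom maps, the families give an isomorphism from the representation group at level $k$ onto the twisted K-group at level $k+1$. This is an infinite rank version of the Freed--Hopkins--Teleman theorem.
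\end{abstract}

\maketitle

\section{Introduction}

Our starting point is the description of the twisted K-theory of a compact Lie group by families of cubic Dirac operators \cite{Ko,Mi,FHT}. For a simple, simply connected group, an irreducible positive energy representation of the loop group at level $k$ gives a family of Fredholm operators parametrized by connections on the circle. Freed, Hopkins and Teleman established two facts about these families. Each is invertible away from one gauge orbit, on which its kernel is an irreducible Clifford module. Together they form a basis of the twisted equivariant K-theory at level $k+h^\vee$, where $h^\vee$ is the dual Coxeter number.

Hekmati and Mickelsson \cite{HM} carried the construction over to a group of infinite rank. Let $D$ be the operator $De_n=ne_n$ on $\ell^2(\ZZ)$, and let $G$ be the group of unitaries $g$ for which $[D,g]$ is Hilbert--Schmidt. By conjugating $D+A$, it acts on the space $\kk$ of self-adjoint Hilbert--Schmidt operators $A$. The spin representation has level one, so a representation of level $k$ leads to a family $\DD_A$ of level $k+1$. The representations used in \cite{HM} are obtained by restriction from a restricted unitary or orthogonal group. The resulting operators are not Fredholm. The main result \cite[Theorem 5.2]{HM} is that $\ker\DD_A$ is a finite sum of irreducible modules over the quantum Weil algebra of the isotropy group of $A$. This property is then taken as the basis of a generalized twisted K-theory \cite[Definition 1.1]{HM}. The location and multiplicities of the kernels, and the classes of the families, are not determined there.

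One would like to know whether the two facts above survive in infinite rank. The first does, in a sharp form. We show that every dominant weight integrates, and that this gives all irreducible positive energy representations (Theorem \ref{reps}). For each of them, with highest weight having components $\lambda=(\lambda_i)$, we prove
$$\min\spec|\DD_A|=(k+1)\dist(A,\mathcal O_\lambda)\qquad\text{for all }A\in\kk,$$
where $\mathcal O_\lambda$ is the gauge orbit of the diagonal matrix $-\lambda/(k+1)$. On this orbit the kernel is a single irreducible module, and it is separated from the rest of the spectrum by a gap of at least $\sqrt2$ (Theorem \ref{kernel}).

The second fact is false for the K-theory of \cite{HM}: every Dirac family represents zero there (Corollary \ref{null}). The reason is that a gauge orbit has infinite codimension, so $\kk$ can be pushed off it by an arbitrarily small equivariant deformation. No condition on the individual operators of a family can prevent this.

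We therefore control the family in all but finitely many transverse directions. Let $X_N\subset\kk$ be the set of $A$ for which the spectrum of $D+A$ consists of $2N$ eigenvalues in the interval $(\frac12-N,\frac12+N)$ and of the integers outside it, each taken once. The orbit space of $X_N$ has dimension $2N$. We shall see that $X_N$ has a trivial normal bundle of rank two in $X_{N+1}$, and that $\kk$ is an increasing union of invariant tubular neighbourhoods of the $X_N$. This suggests the following definition, made precise in Section 3.

\begin{definition}\label{def}
Let $\widehat G$ be a central extension of $G$ of integer level. The \emph{renormalized twisted K-groups} of $G\ltimes\kk$ are
$$\mathcal K^q_{\widehat G}(\kk)=\varinjlim_N K^q_{\widehat G}(X_N),\qquad q=0,1.$$
The groups on the right are twisted equivariant K-groups with supports compact modulo $G$, and the limit is taken along the Thom push-forward maps.
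\end{definition}

With this definition the second fact holds as well. If $R^k(G)$ is the free abelian group on the irreducible positive energy representations of level $k$, then the Dirac families define an isomorphism
$$R^k(G)\xrightarrow{\ \cong\ }\mathcal K^0_{\widehat G}(\kk)$$
at level $k+1$, and the odd group vanishes (Theorem \ref{fht}).

Several ingredients come from earlier work. The normal ordered operator, its commutation relations and the eigenvalues of its square at diagonal $A$ are in \cite{HM}. Locating the kernel by moving the parameter into a Weyl chamber is the method of \cite{FHT}, whose Proposition 1.19 and Theorem 1.28 are the analogues of our results for compact groups. Definition \ref{def} is modelled on the direct limit of Higson, Kasparov and Trout \cite{HKT}; see \cite{Ta} for related push-forward maps into Hilbert manifolds. The unitary highest weight modules of $\mathfrak{gl}(\infty)$ are classified in \cite{Ne}. Their integration to restricted unitary groups is discussed in \cite{NR2} for bounded weights, while the weights needed here grow linearly. Our classification uses the ground state method of \cite{NR1}.

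The paper is organized as follows. Section 2 describes the gauge orbits, their slices and the characters of the diagonal subgroup. In Section 3 we prove the vanishing theorem for the K-theory of \cite{HM} and compute the groups of Definition \ref{def}. Section 4 constructs and classifies the representations. In Section 5 we determine the spectra, kernels and K-theory classes of the Dirac families.

\section{The Banach Lie group $G$ and its gauge orbits}

The bounded operators $X$ on $\ell^2(\ZZ)$ for which the matrix $[D,X]_{ij}=(i-j)X_{ij}$ is Hilbert--Schmidt form a Banach $*$-algebra with norm $\|X\|+\|[D,X]\|_2$. Its unitary group is $G$. We use the left action
$$g\cdot A=g(D+A)g^{-1}-D$$
of $G$ on $\kk$, written $A^{g^{-1}}$ in \cite{HM}. It is a continuous action by affine isometries. Matrix units are denoted by $\varepsilon_{ij}$, and the diagonal subspace $\kk_0\subset\kk$ is identified with $\ell^2(\ZZ,\RR)$.

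Put $I_N=\{1-N,\dots,N\}$. Let $U_N\subset G$ and $\kk_N\subset\kk$ be the unitary and the Hermitian matrices in the block $I_N\times I_N$, and let $D_N,1_N\in\kk_N$ be the truncations of $D$ and $1$. Let $T\subset G$ be the group of all diagonal unitaries, and $T_N$ the subgroup with $t_i=1$ for $i\in I_N$. We set $G_N=U_N\times T_N$. These groups increase with $N$ and contain $T$.

\begin{lemma}\label{dense}
The union of the groups $G_N$ is dense in $G$.
\end{lemma}
\begin{proof}
Given $g\in G$, delete its off-diagonal entries outside $I_N\times I_N$. The resulting operators $x_N$ converge to $g$ in the Banach algebra. For large $N$ the binomial series defines $x_N(x_N^*x_N)^{-1/2}\in G_N$, and these elements also converge to $g$.
\end{proof}

Call $\mu\in\kk_0$ \emph{ordered} if $n+\mu_n$ is a nondecreasing function of $n$. The next result is a form of the Hoffman--Wielandt inequality; compare \cite{Kat}.

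\begin{proposition}\label{orbits}
The orbit of any $A\in\kk$ contains exactly one ordered element $\mu(A)$, and
$$\dist(A,G\cdot B)=\|\mu(A)-\mu(B)\|_2\qquad\text{for all }A,B\in\kk.$$
\end{proposition}
\begin{proof}
If $A$ is a finite matrix, the eigenvalues of $D+A$ can be listed as $n+\mu_n(A)$ with $\mu(A)$ ordered and finitely supported. For large $N$ the terms with $n\in I_N$ are the eigenvalues of $D_N+A$. The Euclidean distance between the ordered eigenvalue lists of two Hermitian matrices is at most their Hilbert--Schmidt distance \cite{HW}. Hence $\mu$ extends to a $1$-Lipschitz map from $\kk$ to the closed set of ordered elements.

For any $A\in\kk$ the resolvent of $D+A$ is compact, and it depends norm continuously on $A$. Thus the numbers $n+\mu_n(A)$ still list the eigenvalues with multiplicity. Choose a unitary $g$ with $(D+A)ge_n=(n+\mu_n(A))ge_n$. Then $[D,g]=g\mu(A)-Ag$ is Hilbert--Schmidt, so $g\in G$ and $A=g\cdot\mu(A)$.

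Two nondecreasing lists of the same eigenvalues differ by a shift of the index, and the condition $\mu_n\to0$ excludes a nonzero shift. This proves uniqueness, and so $\mu$ is $G$-invariant. The Lipschitz bound now gives $\dist(A,G\cdot B)\geq\|\mu(A)-\mu(B)\|_2$. Equality is attained at the point $g\cdot\mu(B)$.
\end{proof}

We call an invariant set $Z\subset\kk$ \emph{$G$-compact} if $\mu(Z)$ is compact. Define
\begin{gather*}
Y_N=\{x\in\kk_N:\ \|D_N+x-\tfrac12 1_N\|<N\},\\
B_N=\{y\in\ell^2(\ZZ\setminus I_N,\RR):\ \sup_n|y_n|<\tfrac12\}\subset\kk_0,
\end{gather*}
and put $X_N=G\cdot Y_N$ and $\cA_N=G\cdot(Y_N+B_N)$. Thus $A\in\cA_N$ if and only if
\begin{equation}\label{intervals}
n+\mu_n(A)\in\begin{cases}(\frac12-N,\frac12+N)&\text{for }n\in I_N,\\ (n-\frac12,n+\frac12)&\text{for }n\notin I_N.\end{cases}
\end{equation}
It follows from Proposition \ref{orbits} that the sets $\cA_N$ are open, increase with $N$ and cover $\kk$.

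\begin{lemma}\label{slice}
The map $G\times Y_N\times B_N\to\cA_N$, $(g,x,y)\mapsto g\cdot(x+y)$, is a locally trivial principal $G_N$-bundle. Consequently there are equivariant homeomorphisms
$$X_N\cong G\times_{G_N}Y_N,\qquad \cA_N\cong X_N\times B_N,$$
where $G$ acts trivially on $B_N$.
\end{lemma}
\begin{proof}
Label the distinct intervals in \eqref{intervals} by $p$, and let $\Pi_p(A)$ be the corresponding spectral projections of $D+A$. On $Y_N+B_N$ they are constant, namely $1_N$ and the $\varepsilon_{nn}$ with $n\notin I_N$. Hence $g\cdot(x+y)=x'+y'$ implies $g\in G_N$ and $y=y'$. It remains to find a continuous section near a point $A_0\in Y_N+B_N$.

For $A,A'$ near $A_0$, all eigenvalues stay at a distance at least $\delta>0$ from the ends of the intervals. If $u,u'$ are eigenvectors of $D+A$ and $D+A'$ with eigenvalues $\nu,\nu'$, then $(\nu-\nu')\langle u,u'\rangle=\langle u,(A-A')u'\rangle$. Summing over two eigenbases gives
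$$\sum_p\|\Pi_p(A)-\Pi_p(A')\|_2^2=2\sum_{p\neq q}\|\Pi_p(A)\Pi_q(A')\|_2^2\leq2\delta^{-2}\|A-A'\|_2^2.$$
Put $h(A)=\sum_p\Pi_p(A)\Pi_p(A_0)$. By this estimate $h-1$ is continuous in the Hilbert--Schmidt norm, and it vanishes at $A_0$. Near $A_0$ the same is true of $g-1$, where $g=h(h^*h)^{-1/2}$.

The unitary $g$ conjugates $\Pi_p(A_0)$ to $\Pi_p(A)$, so $g^{-1}(D+A)g=D+x+y$ with $x\in Y_N$ and $y\in B_N$. The element $y$ is the part of $\mu(A)$ outside $I_N$, so it is continuous in $A$. The finite matrix $x$ is continuous in $A$ by continuity of the resolvent. Finally $[D,g]=g(x+y)-Ag$ is continuous in the Hilbert--Schmidt norm, so $g$ is a continuous map into $G$.
\end{proof}

Let $\widehat G$ be a locally trivial topological central extension of $G$ by $S^1$. We say that it has \emph{level} $\kappa\in\ZZ$ if it is equipped with homomorphic lifts $t\mapsto\hat t$ of $T$ and $u\mapsto\tilde u$ of $\bigcup_N U_N$, continuous on $T$ and on each $U_N$, such that the lifts of $T_N$ and $U_N$ commute and
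\begin{equation}\label{level}
\hat t=\Big(\prod_i t_i^{\kappa i}\Big)\,\tilde t\qquad\text{for }t\in T\cap U_N.
\end{equation}
These lifts split the extension over each $G_N$. Representations of $\widehat G$ are understood to be unitary and strongly continuous, with $S^1$ acting by scalar multiplication. If $E_{ij}$ are the generators of the lifted groups $U_N$ in such a representation, then $e_{ij}=E_{ij}+\kappa i\delta_{ij}$ satisfy
\begin{equation}\label{comm}
[e_{ij},e_{lm}]=\delta_{jl}e_{im}-\delta_{im}e_{lj}+\kappa\,\delta_{jl}\delta_{im}(l-i).
\end{equation}
These are the relations of \cite{HM} for the cocycle $\kappa\tr X[D,Y]$. The extensions that we use are constructed in Section 4.

Let $P$ be the group of continuous characters of $T$. For $\chi\in P$ we define integers $\lambda_i$ by $\chi(t)=t^\lambda:=\prod_it_i^{\lambda_i}$ for $t\in T\cap U_N$ and all $N$. The letter $\lambda$ will always denote the sequence attached to $\chi$ in this way.

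\begin{lemma}\label{char}
The sequence $\lambda$ has finite support, and $\chi(t)=t^\lambda\chi_\infty(t)$ for a continuous character $\chi_\infty$ of $G$ which is trivial on every $U_N$.
\end{lemma}
\begin{proof}
If $\lambda_i\neq0$ for $m$ indices, put $t_i=\exp(\pi\ii/(m\lambda_i))$ at these indices and $t_i=1$ elsewhere. Then $\|t-1\|\leq\pi/m$ and $\chi(t)=-1$, so continuity bounds $m$. The character $\chi(t)t^{-\lambda}$ is trivial on each $T\cap U_N$, hence on the closure $T_c=\{t:t_i\to1\}$ of their union. Now $T/T_c$ is the unitary group of $\ell^\infty/c_0$. Since the off-diagonal part of $g\in G$ is compact, taking the diagonal modulo $c_0$ is a continuous homomorphism $G\to T/T_c$. Composing with it gives $\chi_\infty$.
\end{proof}

The factor $\chi_\infty$ can be nontrivial: an example is the limit of $g_{ii}$ along a free ultrafilter on $\ZZ$. The \emph{dominant weights} of level $k\geq0$ are the elements of
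$$P_k=\{\chi\in P:\ \lambda_i-ki\text{ is nonincreasing in }i\}.$$

\section{Twisted K-theory of the action groupoid}

We first consider the theory of \cite[Definition 1.1]{HM}. A \emph{cycle} there is a continuous map $f$ from $\kk$ to the self-adjoint operators in a representation of $\widehat G$, odd for a grading in the case of $K^0$, with two properties. First, $f(g\cdot A)=\hat gf(A)\hat g^{-1}$ for any lift $\hat g$ of $g$. Second, $\ker f(A)$ is a finite sum of irreducible modules over $U(\mathfrak g_A)\otimes Cl(\mathfrak g_A')$. Here $\mathfrak g_A$ is the Lie algebra of the isotropy group $G_A$, and $\mathfrak g'_A$ is its Hilbert--Schmidt part. The following theorem does not depend on the topology chosen on the operators.

\begin{theorem}\label{vanish}
Let $Z\subset\kk$ be $G$-compact and let $0<\eta<\frac12$. There is a homotopy of equivariant maps $\Phi_s\colon\kk\to\kk$, $0\leq s\leq1$, with
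$$\Phi_0=\mathrm{id},\qquad G_{\Phi_s(A)}=G_A,\qquad\|\Phi_s(A)-A\|_2\leq2\eta,\qquad\Phi_1(\kk)\cap Z=\emptyset.$$
Every cycle which is invertible outside $Z$ is homotopic through cycles to an everywhere invertible one, and so represents zero.
\end{theorem}
\begin{proof}
Since $\mu(Z)$ is compact in $\ell^2$, we can choose $N$ so that $Z\subset\cA_N=X_N\times B_N$ and $\|y\|_2<\eta$ for all $(\xi,y)\in Z$. The space $\mu(X_N)$ is locally compact. Hence there is an invariant continuous function $b\colon X_N\to[0,1]$ with $G$-compact support which equals $1$ on the projection of $Z$.

We use Kakutani's retraction of a Hilbert ball onto its boundary \cite{Kak}. Relabel the coordinates of $y$ as $y_0,y_1,\dots$. The map
$$\phi(y)=\big((\eta^2-\|y\|_2^2)^{1/2},y_0,y_1,\dots\big)$$
sends the closed ball of radius $\eta$ to its boundary and has no fixed point. Let $r(y)$ be the point where the ray from $\phi(y)$ through $y$ leaves the ball. The map $r$ is continuous and fixes the boundary. Extend it to $B_N$ by the identity, so that $\|r(y)\|_2\geq\eta$ everywhere. Now put
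$$\Phi_s(\xi,y)=\big(\xi,\ y+s\,b(\xi)(r(y)-y)\big)$$
on $\cA_N$, and $\Phi_s=\mathrm{id}$ elsewhere. The set $\{\xi\in\operatorname{supp}b,\ \|y\|_2\leq\eta\}$ is the preimage under $\mu$ of a closed subset of $\ell^2$, and nothing outside it moves. Thus the homotopy is continuous on $\kk$.

The bound on the displacement is clear, and the isotropy group of $(\xi,y)$ is that of $\xi$. If $\Phi_1(\xi,y)$ were in $Z$, then $b(\xi)=1$ and the second component would be $r(y)$, contrary to the choice of $N$.

For a cycle $f$, the maps $f\circ\Phi_s$ are therefore cycles, and $f_1=f\circ\Phi_1$ is invertible everywhere. The sum of countably many copies of $f_1$ is again a cycle and absorbs $f_1$, so the class of $f_1$ is zero.
\end{proof}

We turn to Definition \ref{def}. Fix an extension $\widehat G$ of level $\kappa\in\ZZ$ and put $k=\kappa-1$. Following Segal \cite[\S3]{Se}, we define $K^0_{\widehat G}(X_N)$ by pairs $(E,f)$. Here $E$ is a $\ZZ_2$-graded $\widehat G$-equivariant Hermitian bundle of finite rank, with $S^1$ acting by scalar multiplication, and $f$ is an equivariant odd self-adjoint endomorphism which is invertible outside a $G$-compact set. Pairs are taken up to homotopy with $G$-compact support and up to addition of invertible pairs. The same definition applies to invariant open subsets, and $K^1$ is $K^0$ of the product with $\RR$.

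Let $Y\subset Y_N$ be connected, open and $U_N$-invariant. By Lemma \ref{slice} and the splitting over $G_N$, bundles on $G\cdot Y$ correspond to $G_N$-bundles on $Y$, and $G$-compact supports to compact supports. The group $T_N$ acts trivially on $Y$. Its elements of finite order are dense and have locally constant traces on the fibres, so all fibres contain the same characters of $T_N$. The isotypic projections are then given by fixed linear combinations of elements of $T_N$, and they split the bundle. Hence
\begin{equation}\label{morita}
K^q_{\widehat G}(G\cdot Y)=\bigoplus_{\chi'}K^q_{U_N}(Y),
\end{equation}
where $\chi'$ runs over the continuous characters of $T_N$. The groups on the right are the usual compactly supported groups for the compact group $U_N$. In particular, classes can be extended by zero from $G\cdot Y$ to $X_N$.

Lemma \ref{slice} gives $X_{N+1}\cap\cA_N=X_N\times Q$, where $Q=(-\frac12,\frac12)^2$ has the coordinates $(\mu_{-N},\mu_{N+1})$. The maps in Definition \ref{def} are
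$$j_N\colon K^q_{\widehat G}(X_N)\to K^q_{\widehat G}(X_N\times Q)\to K^q_{\widehat G}(X_{N+1}),$$
the product with the Bott class of $Q$ followed by extension by zero. Accordingly we orient $\RR^{I_N}$ by the order $0,1,-1,2,\dots,1-N,N$ of its coordinates.

To compute the limit we need the spinors of $\kk_N$. Our Clifford generators $\gamma_{ij}=\gamma(\varepsilon_{ij})$ satisfy $\gamma_{ij}^*=\gamma_{ji}$ and $[\gamma_{ij},\gamma_{lm}]_+=2\delta_{im}\delta_{jl}$, so that $\gamma(A)^2=\|A\|_2^2$ for $A\in\kk$. Let $\Delta^0_N$ be the graded spin module of $\RR^{I_N}$, and let $\mathfrak n_N$ be the space of strictly lower triangular matrices in the block. Then $\Delta_N=\Delta_N^0\otimes\bigwedge\mathfrak n_N$ is a graded irreducible module over $Cl(\kk_N)$, in which the $\gamma_{ij}$ with $i<j$ annihilate $\Delta_N^0$. For $i,j\in I_N$ put
\begin{equation}\label{spin}
\sigma^N_{ij}=\frac14\sum_{l\in I_N}[\gamma_{il},\gamma_{lj}],\qquad s^N_{ij}=\sigma^N_{ij}+(i-\tfrac12)\delta_{ij}.
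\end{equation}
The $\sigma_{ij}^N$ are the usual spin lift of the adjoint action. Thus the $s^N_{ij}$ satisfy \eqref{comm} at level one, and
\begin{equation}\label{cov}
[s^N_{ij},\gamma_{lm}]=\delta_{jl}\gamma_{im}-\delta_{im}\gamma_{lj}.
\end{equation}
On a vector annihilated by all $\gamma_{lm}$ with $l<m$, we have $\sigma^N_{ij}=0$ for $i<j$ and
$$\sigma^N_{ii}=\tfrac12\big(\#\{l\in I_N:l>i\}-\#\{l\in I_N:l<i\}\big)=\tfrac12-i.$$
Such a vector is therefore annihilated by $s^N_{ij}$ for all $i\leq j$. The operators $s^N_{ij}-i\delta_{ij}$ have integral weights, so they define an action of $U_N$ on $\Delta_N$. We let $T_N$ act trivially.

Call $\chi\in P$ \emph{$N$-dominant} if $\lambda_i-ki$ is nonincreasing on $I_N$. In that case let $V^N_\chi$ be the irreducible $U_N$-module of highest weight $(\lambda_i-ki)_{i\in I_N}$, with $T_N$ acting by $\chi$. The set $Y_N$ is a convex ball centred at the $U_N$-fixed point $c_N=\frac121_N-D_N$. We obtain classes
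$$\theta^N_\chi=\big[V^N_\chi\otimes\Delta_N,\ \gamma(x-c_N)\big]\in K^0_{\widehat G}(X_N).$$

\begin{theorem}\label{kgroups}
The group $\mathcal K^1_{\widehat G}(\kk)$ vanishes at every level, and $\mathcal K^0_{\widehat G}(\kk)$ vanishes at level zero. At level $k+1\geq1$ we have $j_N\theta^N_\chi=\theta_\chi^{N+1}$ for $\chi\in P_k$, and the resulting elements $\theta_\chi$, $\chi\in P_k$, form a $\ZZ$-basis of $\mathcal K^0_{\widehat G}(\kk)$.
\end{theorem}
\begin{proof}
We use equivariant Bott periodicity \cite{At,Kas}: if a compact group $U$ acts compatibly on an even dimensional Euclidean space $\mathfrak v$ and on its graded spin module $\Delta$, then $K^1_U(\mathfrak v)=0$, and $V\mapsto[V\otimes\Delta,\gamma]$ is an isomorphism $R(U)\to K^0_U(\mathfrak v)$. Radial rescaling about $c_N$ identifies $Y_N$ with the adjoint representation $\kk_N$. By \eqref{morita}, $K^1_{\widehat G}(X_N)=0$, and the $\theta^N_\chi$ with $\chi$ $N$-dominant form a basis of $K^0_{\widehat G}(X_N)$.

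The diagonal matrices in $Y_N$ form an open cube $C_N$ fixed by $T$. Restrict a class to $C_N$, decompose it under the lifts $\hat t$, and use $K^0(C_N)=\ZZ$. This defines a homomorphism
$$\ind_N\colon K^0_{\widehat G}(X_N)\to\ZZ[P].$$
Let $W_N\subset U_N$ be the group of permutation matrices. Let it act on $P$ by permuting the numbers $\lambda_i-\kappa i$ and fixing $\chi_\infty$. By \eqref{level}, $\tilde w$ takes vectors of weight $\chi$ to vectors of weight $w\chi$. Put
$$a_N(\chi)=\sum_{w\in W_N}\sgn(w)\,[w\chi]\in\ZZ[P].$$

On $C_N$ the factor $\Delta^0_N$ gives the Bott class. The remaining factor of $\Delta_N$ has graded character $\prod_it_i^{-i}\prod_{i<j}(1-t_j/t_i)$ under $T\cap U_N$, which is the Weyl denominator. The Weyl character formula therefore gives
\begin{equation}\label{weyl}
\ind_N\theta^N_\chi=a_N(\chi).
\end{equation}
For $N$-dominant $\chi$ the sequence $\lambda_i-\kappa i$ is strictly decreasing on $I_N$, so these $a_N(\chi)$ are linearly independent. Hence $\ind_N$ is injective.

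By \eqref{intervals}, the set $C_{N+1}\cap\cA_N$ is the disjoint union of the boxes $w\cdot(C_N\times Q)$, where $w$ runs over representatives of $W_{N+1}/W_N$. The box $C_N\times Q$ contributes $a_N(\chi)$ to the index of $j_N\theta^N_\chi$. Since $w$ changes the orientation by $\sgn(w)$, equivariance shows that its translate contributes $\sgn(w)\,w\,a_N(\chi)$. Thus
\begin{equation}\label{push}
\ind_{N+1}j_N\theta^N_\chi=a_{N+1}(\chi).
\end{equation}
So $\mathcal K^0_{\widehat G}(\kk)$ is the direct limit of the groups spanned by the $a_N(\chi)$, $\chi\in P$, under the maps $a_N(\chi)\mapsto a_{N+1}(\chi)$.

If two of the numbers $\lambda_i-\kappa i$ coincide, then $a_M(\chi)=0$ for large $M$. This always happens when $\kappa=0$, since $\lambda$ has finite support. If $\kappa\geq1$ and the numbers are distinct, a finite permutation makes the whole sequence strictly decreasing. Then $a_M(\chi)=\pm a_M(\chi')$ for some $\chi'\in P_k$ and all large $M$. Hence the $\theta_\chi$ with $\chi\in P_k$, which are well defined by \eqref{weyl} and \eqref{push}, generate the limit. They are independent because they are independent at every stage.
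\end{proof}

\begin{remark}
Complex conjugation of bundles reverses the sign of the level, so the theorem determines the groups at all integer levels.
\end{remark}

\section{Integration of highest weight representations}

We shall use the Shale--Stinespring theorem \cite{SS} in the following form; see \cite[Chapters 10 and 12]{PS}. Let $J$ be an orthogonal complex structure on a real Hilbert space. An orthogonal operator $O$ with $[O,J]$ Hilbert--Schmidt is implemented in the Fock module of the Clifford algebra by a unitary operator, unique up to a phase. The resulting projective representation is strongly continuous for the metric $\|O-O'\|+\|[O-O',J]\|_2$. In particular, this applies to unitaries $u$ of a complex Hilbert space with $[u,\pi]$ Hilbert--Schmidt, acting on the fermionic Fock space in which the range of the projection $\pi$ is filled.

Fix an integer $k\geq0$. Consider fermions $\psi_{ia}$ on $\ell^2(\ZZ)\otimes\ell^2(\ZZ)$, where we call $i$ the row and $a$ the column. For a finitely supported integer sequence $\lambda$ put
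$$\Sigma_\lambda=\{(i,a)\in\ZZ^2:\ a\leq\lambda_i-ki\}.$$
Let $\pi$ be the projection onto $\ell^2(\Sigma_0)$ and let $\mathcal F_k$ be the corresponding Fock space. Rows $i$ and $j$ of $\Sigma_0$ differ in $k|i-j|$ columns, so
$$\|[g\otimes1,\pi]\|_2^2=k\sum_{i,j}|i-j|\,|g_{ij}|^2\leq k\|[D,g]\|_2^2.$$
Hence $G$ acts projectively and continuously on $\mathcal F_k$. The implementing unitaries form a central extension $\widehat G_k$. It has local sections, obtained by making a nonzero matrix element positive.

The space $\mathcal F_k$ has an orthonormal basis $|\Sigma\rangle$ labelled by the sets which differ from $\Sigma_0$ in finitely many points. Let $e_{ii}$ multiply $|\Sigma\rangle$ by the number of points added to row $i$ minus the number removed. For $i\neq j$ let $e_{ij}=\sum_a\psi^*_{ia}\psi_{ja}$, which is a finite sum on each basis vector. The anticommutation relations give \eqref{comm} at level $k$. In particular,
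$$[e_{ij},e_{ji}]=\sum_a(\psi^*_{ia}\psi_{ia}-\psi_{ja}^*\psi_{ja})=e_{ii}-e_{jj}+k(j-i).$$
Within the rows $I_N$, all but finitely many columns of $\Sigma$ are full or empty. Thus each basis vector generates a finite dimensional unitary module, with integral weights, for the operators $E_{ij}=e_{ij}-ki\delta_{ij}$, $i,j\in I_N$. These operators integrate to an action of $U_N$. It implements $u\otimes1$, since $[E_{ij},\psi^*_{la}]=\delta_{jl}\psi_{ia}^*$. Together with $\hat t=\prod_it_i^{e_{ii}}$, this makes $\widehat G_k$ an extension of level $k$.

Let $r_\theta=e^{\ii\theta D}\in T$. A representation of $\widehat G_k$ has \emph{positive energy} if there is a self-adjoint operator $L$, with integer spectrum bounded below, such that $e^{\ii\theta L}\hat r_\theta^{-1}$ commutes with $\widehat G_k$ for all $\theta$. Write $\alpha_j=\varepsilon_{j+1,j+1}-\varepsilon_{jj}$ for the negative simple roots.

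\begin{theorem}\label{reps}
For every $\chi\in P_k$ there is an irreducible positive energy representation $V_\chi$ of $\widehat G_k$ with a unit vector $v_\chi$ such that $\hat tv_\chi=\chi(t)v_\chi$ and $e_{ij}v_\chi=0$ for $i<j$. The $G_N$-module generated by $v_\chi$ is $V^N_\chi$, and the union of these modules is dense. Every irreducible positive energy representation of $\widehat G_k$ is equivalent to exactly one $V_\chi$.
\end{theorem}
\begin{proof}
Since $\lambda_i-ki$ is nonincreasing, row $i$ of $\Sigma_\lambda$ contains row $j$ when $i<j$. Hence $e_{ij}|\Sigma_\lambda\rangle=0$, and $|\Sigma_\lambda\rangle$ generates an irreducible $U_N$-module for every $N$. The closure of the union of these modules is invariant under each $G_N$, and so under $\widehat G_k$ by Lemma \ref{dense}. Let $V_\chi$ be its tensor product with the character $\chi_\infty$ of Lemma \ref{char}.

The joint eigenvalues of the $e_{ii}$ on $V_\chi$ have the form $\lambda+\sum n_j\alpha_j$, a finite sum with integers $n_j\geq0$. The eigenspace of $\lambda$ is the line spanned by the cyclic vector $v_\chi$. Thus $V_\chi$ is irreducible and determines $\chi$. The operator $L=\sum n_j$ shows that it has positive energy.

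Conversely, let $V$ be irreducible of positive energy, and let $V^0$ be the lowest eigenspace of $L$. It is $T$-invariant. Put $L_N=\sum_{i\in I_N}iE_{ii}$. The circle group $e^{\ii\theta L}e^{-\ii\theta L_N}$ commutes with $U_N$. Hence $V$ is an orthogonal sum of irreducible $U_N$-modules, on each of which $L-L_N$ is constant. In such a module $L_N$ takes its lowest value only on the highest weight line. So $V^0$ is spanned by the highest weight vectors of some of the summands.

The compression to $V^0$ of an element of $U_N$ multiplies each of these vectors by a number depending only on its weight. It therefore lies in the commutative von Neumann algebra generated by $T$ on $V^0$. By Lemma \ref{dense} the same holds for the compression of every element of $\widehat G_k$. By irreducibility these compressions span a weakly dense subspace of the bounded operators on $V^0$, so $\dim V^0=1$.

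The group $T$ acts on $V^0$ by a character $\chi$, which lies in $P_k$ because $V^0$ is a highest weight line for every $U_N$. A unit vector in $V^0$ has the same matrix coefficient as $v_\chi$ over every $G_N$, hence on all of $\widehat G_k$. Thus $V\cong V_\chi$.
\end{proof}

Next we treat the spin representation. As in \cite{HM}, choose any orthogonal complex structure $J_0$ on $\kk_0$, with Fock module $S_0$. Let $\mathbb S=S_0\otimes\bigwedge\mathfrak n$, where $\mathfrak n$ is the space of strictly lower triangular Hilbert--Schmidt matrices. This is the Fock module of $Cl(\kk)$ for $J=J_0+J_1$, where $J_1$ multiplies $\varepsilon_{ia}$ by $\ii\sgn(a-i)$, up to an overall sign convention. The $\gamma_{ij}$ with $i<j$ annihilate $S_0$. Put $\mathbb S^N=S_0\otimes\bigwedge\mathfrak n_N$.

\begin{lemma}\label{spinrep}
The adjoint action of $G$ is implemented on $\mathbb S$ by an extension of level one, whose lift of $T$ fixes $S_0$ pointwise. For $i,j\in I_N$ its generators $s_{ij}$ act on $\mathbb S^N$ by \eqref{spin}.
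\end{lemma}
\begin{proof}
On $\kk_\CC$, the commutator of $J_1$ with left multiplication by $g$ has squared Hilbert--Schmidt norm
$$\sum_{i,j,a}|g_{ij}|^2\,|\sgn(a-i)-\sgn(a-j)|^2\leq4\sum_{i,j}|i-j|\,|g_{ij}|^2.$$
The same bound holds for right multiplication by $g^{-1}$. If $\pi_0$ is the projection onto the diagonal, then both $(\Ad_g-1)\pi_0$ and $\pi_0(\Ad_g-1)$ have squared Hilbert--Schmidt norm $2\sum_{i\neq j}|g_{ij}|^2$. Since $J_0=\pi_0J_0\pi_0$, we get $\|[\Ad_g,J]\|_2\leq C\|[D,g]\|_2$ for an absolute constant $C$. This gives a continuous projective representation. The group $T$ commutes with $J$, and we take the lift which fixes $S_0$.

For $i,j\in I_N$, the operators $\gamma_{i,N+1}$ and $\gamma_{-N,j}$ annihilate $\mathbb S^N$. The two additional terms in $s^{N+1}_{ij}$ therefore act there as $\frac12\delta_{ij}$ and $-\frac12\delta_{ij}$. So the $s^N_{ij}$ fit together to operators $s_{ij}$ on $\bigcup_N\mathbb S^N$. The $s_{ij}-i\delta_{ij}$ integrate to compatible actions of the groups $U_N$, which implement the adjoint action by \eqref{cov}. Since $\hat t=\prod_it_i^{s_{ii}}$, the level is one.
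\end{proof}

From now on $\kappa=k+1$, and $\widehat G$ is the extension of level $\kappa$ acting on $\mathcal F_k\otimes\mathbb S$. It acts on $\HH=V_\chi\otimes\mathbb S$ for every $\chi\in P_k$.

\section{Kernels and classes of the Dirac families}

Fix $\chi\in P_k$, and consider only $N$ so large that $\lambda$ is supported in $I_{N-1}$. Put
$$t_{ij}=e_{ij}+s_{ij},\qquad\Omega=v_\chi\otimes S_0,\qquad\HH^N=V^N_\chi\otimes\mathbb S^N.$$
The closed subspaces $\HH^N$ increase and have dense union. On $\HH^N$ the $s_{ij}$ are polynomials in the Clifford generators, so $\HH^N$ is generated from $\Omega$ by the $t_{ij}$ and $\gamma_{ij}$ with $i,j\in I_N$. Those with $i<j$ annihilate $\Omega$ and those with $i=j$ preserve it. By reordering, products of those with $i>j$ suffice.

The normal ordered Dirac operator of \cite{HM}, with indices restricted to $I_N$, is the bounded operator
$$\DD^N=\sum_{i,j}e_{ij}\gamma_{ji}+\frac13\Big(\sum_{i>j}s_{ij}\gamma_{ji}+\sum_{i\leq j}\gamma_{ji}s_{ij}\Big)$$
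on $\HH^N$.

\begin{proposition}\label{exist}
The $\DD^N$ are the restrictions of one essentially self-adjoint operator on $\bigcup_N\HH^N$. If $\DD$ is its closure, the self-adjoint operators $\DD_A=\DD+\kappa\gamma(A)$ satisfy $\hat g\,\DD_A\hat g^{-1}=\DD_{g\cdot A}$ for all $g\in G$ and $A\in\kk$.
\end{proposition}
\begin{proof}
By \eqref{cov}, moving each $s_{ij}$ to the left adds $\sum_{i<j}(\gamma_{jj}-\gamma_{ii})=\sum_i(2i-1)\gamma_{ii}$ inside the bracket. Hence
\begin{equation}\label{kostant}
\DD^N=\sum_{i,j}\big(E_{ij}+\tfrac13\sigma^N_{ij}\big)\gamma_{ji}+\gamma\big(\kappa D_N-\tfrac121_N\big).
\end{equation}
The sum is Kostant's operator for $U_N$, which is self-adjoint and $U_N$-invariant. Again by \eqref{cov},
$$\Big[\sum_{l,m}\sigma^N_{lm}\gamma_{ml},\gamma_{ij}\Big]_+=2\sigma^N_{ij}+\sum_l[\gamma_{il},\gamma_{lj}]=6\sigma^N_{ij}.$$
From this identity, invariance, and the normal ordered form, respectively, we obtain
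\begin{equation}\label{susy}
[\DD^N,\gamma_{ij}]_+=2t_{ij},\qquad[\DD^N,t_{ij}]=\kappa(i-j)\gamma_{ij},\qquad\DD^N|_\Omega=\gamma(\lambda).
\end{equation}
These relations determine the operator on $\HH^N$ and do not involve $N$. So $\DD^{N+1}$ extends $\DD^N$. The closure of their union is an orthogonal sum of bounded self-adjoint operators, and is self-adjoint.

Let $g\in G_N$ and $M\geq N$. The group $T_M$ acts on $\HH^M$ by scalars, so \eqref{kostant} gives $\hat g\DD\hat g^{-1}=\DD+\kappa\gamma(gDg^{-1}-D)$ on $\HH^M$. This proves equivariance under $G_N$. In the equation
$$\hat g(\DD_A+\ii)^{-1}\hat g^{-1}=(\DD_{g\cdot A}+\ii)^{-1}$$
both sides are strongly continuous in $g$, since $\|\DD_A-\DD_B\|=\kappa\|A-B\|_2$. It therefore extends to all of $G$ by Lemma \ref{dense}.
\end{proof}

Dominance of $\chi$ means that
\begin{equation}\label{regular}
\kappa+\lambda_j-\lambda_{j+1}\geq1\qquad\text{for all }j.
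\end{equation}
So $-\lambda/\kappa$ is ordered, and $D-\lambda/\kappa$ has simple spectrum. We write $\mathcal O_\lambda=G\cdot(-\lambda/\kappa)$.

\begin{theorem}\label{kernel}
Let $k\geq0$ and $\chi\in P_k$. For every $A\in\kk$ the operator $\DD_A$ has an orthonormal basis of eigenvectors, and
$$\min\spec|\DD_A|=(k+1)\dist(A,\mathcal O_\lambda).$$
If $A\notin\mathcal O_\lambda$, then $\DD_A$ has a bounded inverse. If $A=g\cdot(-\lambda/\kappa)$, then $G_A=gTg^{-1}$ and
$$\ker\DD_A=\hat g\,(v_\chi\otimes S_0)$$
is an irreducible module over $U(\mathfrak g_A)\otimes Cl(\mathfrak g'_A)$. In this case the rest of the spectrum of $\DD_A^2$ consists of positive even integers.
\end{theorem}
\begin{proof}
By Propositions \ref{orbits} and \ref{exist} we may assume that $A=\mu$ is ordered. Then $\DD_\mu$ preserves each $\HH^N$. With $\nu_i=i+\mu_i$, the relations \eqref{susy} give
$$[\DD_\mu,\gamma_{ij}]_+=2t_{ij}+2\kappa\mu_i\delta_{ij},\qquad[\DD_\mu,t_{ij}]=\kappa(\nu_i-\nu_j)\gamma_{ij}.$$
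Applying them twice, we find
$$[\DD_\mu^2,\gamma_{ij}]=2\kappa(\nu_i-\nu_j)\gamma_{ij},\qquad[\DD_\mu^2,t_{ij}]=2\kappa(\nu_i-\nu_j)t_{ij}.$$
On $\Omega$ we have $\DD_\mu=\gamma(\lambda+\kappa\mu)$.

The space $\HH$ is the orthogonal sum of the joint eigenspaces of the $t_{ii}$. Their eigenvalues are finite sums $\lambda+\sum n_j\alpha_j$ with integers $n_j\geq0$, and the one with all $n_j=0$ is $\Omega$. By the relations above, $\DD_\mu^2$ acts on such a space by the scalar
\begin{equation}\label{eigen}
\|\lambda+\kappa\mu\|_2^2+2\kappa\sum_jn_j(\nu_{j+1}-\nu_j).
\end{equation}
So $\DD_\mu^2$, and hence $\DD_\mu$, has a basis of eigenvectors. Since $\mu$ is ordered, every term of the sum is nonnegative. The least eigenvalue is thus $\|\lambda+\kappa\mu\|_2^2$, attained on $\Omega$. By Proposition \ref{orbits} it equals $\kappa^2\dist(\mu,\mathcal O_\lambda)^2$, and it vanishes only for $\mu=-\lambda/\kappa$.

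At that point \eqref{eigen} becomes $2\sum_jn_j(\kappa+\lambda_j-\lambda_{j+1})$. By \eqref{regular} this is a positive even integer unless all $n_j$ vanish. Hence the kernel is $\Omega$. The isotropy group is $T$, because $D+\mu$ has simple spectrum. It acts on $\Omega$ by $\chi$, and $Cl(\kk_0)$ acts irreducibly on $S_0$.
\end{proof}

\begin{remark}
By Proposition \ref{orbits}, the orbits $\mathcal O_\lambda$ are exactly those on which $(k+1)(D+A)$ has simple integer spectrum. Taking $A=0$ in the theorem shows that the formula $\ker\DD=S_0$ of \cite[Theorem 5.1]{HM} requires $\lambda=0$. For all other weights $\DD$ is invertible.
\end{remark}

\begin{corollary}\label{null}
Every Dirac family is a cycle in the sense of \cite[Definition 1.1]{HM} and represents zero. It is joined to an everywhere invertible family by a norm continuous homotopy of cycles, which can be kept uniformly as close to $\DD_A$ as we wish.
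\end{corollary}
\begin{proof}
Apply Theorem \ref{vanish} with $Z=\mathcal O_\lambda$. The homotopy is $\DD_{\Phi_s(A)}$, and it differs from $\DD_A$ by the operator $\kappa\gamma(\Phi_s(A)-A)$, of norm at most $2\kappa\eta$.
\end{proof}

We finally explain how the family defines a class in the group of Definition \ref{def}. Since $Cl(\kk_N)$ is a full matrix algebra, we have $\mathbb S^N=\Delta_N\otimes S'_N$, where $S'_N$ is an irreducible Clifford module for $\ell^2(\ZZ\setminus I_N,\RR)$. For $y\in B_N$ we can write $\gamma(y)=\Gamma_N\otimes\gamma'(y)$, where $\Gamma_N$ is the grading of $\Delta_N$. For $x\in\kk_N$, the operator $\DD^N_x=\DD^N+\kappa\gamma(x)$ is an odd endomorphism of the finite dimensional space $V^N_\chi\otimes\Delta_N$, and it depends $G_N$-equivariantly on $x$.

On the slice $Y_N+B_N$ the family preserves $\HH^N$, and
\begin{equation}\label{reduce}
\DD_{x+y}|_{\HH^N}=\DD^N_x\otimes1+\kappa\,\Gamma_N\otimes\gamma'(y).
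\end{equation}
It is invertible on the orthogonal complement of $\HH^N$. Indeed, conjugation by $U_N$ makes $x+y$ ordered, and by Theorem \ref{kernel} the operator is then invertible on $\Omega^\perp$. So over $\cA_N=X_N\times B_N$, and up to an invertible summand, the Dirac family is the product of the finite rank family $\DD^N_x$ with Clifford multiplication along $B_N$. We define its class $[\DD^\chi]\in\mathcal K^0_{\widehat G}(\kk)$ to be that of the pair $(V^N_\chi\otimes\Delta_N,\DD^N_x)$ on $Y_N$.

\begin{theorem}\label{fht}
The class $[\DD^\chi]$ is well defined and independent of $N$. For every $k\geq0$, the map $V_\chi\mapsto[\DD^\chi]$ is an isomorphism
$$R^k(G)\xrightarrow{\ \cong\ }\mathcal K^0_{\widehat G}(\kk)$$
from the free abelian group on the irreducible positive energy representations of level $k$ onto the renormalized twisted K-group at level $k+1$. The group $\mathcal K^1_{\widehat G}(\kk)$ is zero.
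\end{theorem}
\begin{proof}
Suppose that $x\in\kk_N$ and that $\DD^N_x$ is singular. Then $\DD_x$ has a kernel, so $x\in\mathcal O_\lambda$ by Theorem \ref{kernel}. The operators $D+x$ and $D-\lambda/\kappa$ thus have the same eigenvalues with multiplicity. They agree outside the block $I_N$, so $x$ lies in the compact set $F=U_N\cdot(-\lambda/\kappa)$. The numbers $i-\lambda_i/\kappa$, $i\in I_N$, increase from $1-N$ to $N$, so $F\subset Y_N$. Hence the pair defines an element of $K^0_{\widehat G}(X_N)$.

The point $c_N$ is fixed by $G_N$, so
$$f_s(x)=s\,\DD^N_{c_N}+\kappa\gamma(x-c_N),\qquad0\leq s\leq1,$$
is an equivariant homotopy from $\kappa\gamma(x-c_N)$ to $\DD^N_x$. For $s>0$ we have $f_s(x)=s\,\DD^N_{c_N+(x-c_N)/s}$. Thus for every $s\in[0,1]$ the operator $f_s(x)$ can be singular only for $x\in(1-s)c_N+sF$. By convexity these sets lie in one compact subset of $Y_N$. It follows that the pair represents $\theta^N_\chi$, and so $[\DD^\chi]=\theta_\chi$ for every admissible $N$.

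By Theorem \ref{reps} the $V_\chi$ with $\chi\in P_k$ form a basis of $R^k(G)$. By Theorem \ref{kgroups} the $\theta_\chi$ form a basis of $\mathcal K^0_{\widehat G}(\kk)$, and the odd group vanishes.
\end{proof}

\begin{remark}
The characters $\chi_\infty$ are needed for surjectivity. The weights with $\chi_\infty=1$ already account for all the orbits $\mathcal O_\lambda$, but their Dirac families span only a proper direct summand of $\mathcal K^0_{\widehat G}(\kk)$.
\end{remark}

\end{document}
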